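# A short proof of the collision theorem for ravioli coinvariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Kim and Young proved that the raviolo state-field map describes ravioli coinvariants as two marked points collide. We give a short proof, based on one observation: every lowering operator at one marked point is the expansion of a global element whose expansions at all other marked points are zero. It follows that both sides of their identity factor through the augmentation of the vacuum module, where they agree. The proof also shows that the collision map is well defined on coinvariants. We add a refinement of the identity that holds before taking coinvariants.

## 1. Introduction

Raviolo vertex algebras were introduced by Garner and Williams [GW]. Alfonsi, Kim and Young [AKY] constructed a cochain-level vacuum module $V$ at level zero, its state-field map $Y$, and spaces of coinvariants. Their main theorem [AKY, §6] is the identity

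$$
\iota_{z_N\to z_{N-1}}[m_1\otimes\cdots\otimes m_{N-2}\otimes B\otimes A]
=(-1)^{|A||B|}[m_1\otimes\cdots\otimes m_{N-2}\otimes Y(A;z_N-z_{N-1})B].
$$

**The known proof.** The proof in [AKY, §7] follows the argument for ordinary vertex algebras in [VY]; see [FFR, FBZ] for the background. It has five steps:

1. Move the lowering operators in $A$ to the other points, obtaining a signed sum over unshuffles.
2. Apply propagation of vacua.
3. Change the base ring, using two auxiliary spaces of coinvariants.
4. Move the operators back from the far points.
5. Match the result with a closed formula for $Y$.

Later work on cochain models of configuration spaces [FGY, LYZ] has other aims, and I know of no other proof.

**What is new.** The proof in §3 uses none of these five steps. It rests on Lemma 2, which isolates a pole at one marked point. It covers every $N\ge2$, all smooth modules and all states. It also gives two further facts.

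* The left side of the identity is independent of the representative used to expand it.
* Every tensor containing a lowering operator has class zero. In particular, both sides vanish if $A$ or $B$ has no vacuum component.

The second fact means that these coinvariants are too coarse to determine $Y$. In §4 we therefore also prove an identity before coinvariants, which does determine $Y$. That section is independent of Lemma 2 and is not needed for the theorem.

As in the theorem of [AKY], coinvariants are underived. We make no claim about the derived version proposed in [AKY, §5.3]. Definitions and section numbers refer to the arXiv version of [AKY].

The only result we quote is the Poincaré–Birkhoff–Witt theorem (see [DM]), in the following form. If a dg Lie algebra over a commutative dg $\mathbb Q$-algebra is, as a module, the direct sum of subalgebras $\mathfrak l_-$ and $\mathfrak l_+$, then multiplication identifies its enveloping algebra with $U(\mathfrak l_-)\otimes U(\mathfrak l_+)$.

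## 2. Definitions and statement

This section recalls the objects of [AKY]. Tensor products are over $\mathbb C$ and obey the Koszul sign rule.

### 2.1. The vacuum module

Let $E_v=\mathbb C[v,dv]$. The forms that pull back to zero at both $v=0$ and $v=1$ make up the ideal

$$E_v^\circ=v(1-v)\,\mathbb C[v]\oplus\mathbb C[v]\,dv .$$

For $p\in E_v$ we write $p(f)$ for $p(f,df)$. For a graded vector space $P$ we put $\widehat P=(E_u\otimes P)((x))$, where $E_u=\mathbb C[u,du]$.

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra. The raviolo loop algebra is $L=L_-\oplus L_+$, where

$$L_-=\mathfrak g\otimes E_v^\circ\otimes z^{-1}\mathbb C[z^{-1}],\qquad L_+=\mathfrak g\otimes E_v\otimes\mathbb C[[z]].$$

Elements of $L_-$ are *lowering operators*. A module is *smooth* if each vector is killed by $z^kL_+$ for some $k$.

Given a smooth dg $L_+$-module $M_i$, put $\mathbb M_i=U(L)\otimes_{U(L_+)}M_i$. By PBW,

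$$\mathbb M_i\cong U(L_-)\otimes M_i,\qquad\text{so}\qquad \mathbb M_i=M_i\oplus L_-\mathbb M_i. \tag{1}$$

The module $\mathbb M_i$ is smooth: if $z^kL_+$ kills $m$ and $X\in L_-$ has pole order $r$, then $z^{k+r}L_+$ kills $Xm$.

The vacuum module $V$ is induced from the trivial module $\mathbb C|0\rangle$. The counit of $U(L)$ gives the *augmentation*

$$\varepsilon:V\to\mathbb C,\qquad \varepsilon(|0\rangle)=1,\qquad \varepsilon(LV)=0 .$$

For $X=a\otimes p(v)z^{-k}\in L_-$, set

$$
\begin{aligned}
X_+(x)&=a\otimes p(v)\,(z-x)^{-k}, &&\text{expanded for small }x,\\
X_-(x)&=-\,a\otimes p(1-u)\,(z-x)^{-k}, &&\text{expanded for small }z.
\end{aligned}
$$

The state-field map $Y(A;x):V\to\widehat V$ is defined by $Y(|0\rangle;x)=\mathrm{id}$ and

$$Y(XA;x)=X_+(x)\,Y(A;x)+(-1)^{|X||A|}\,Y(A;x)\,X_-(x). \tag{2}$$

This is consistent because $X\mapsto X_+(x)$ and $X\mapsto -X_-(x)$ preserve brackets and $V$ is free over $U(L_-)$.

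For $k=1$ these are the defining formulas of [AKY, §2.5]. For $k>1$, the derivative rule printed there gives an extra factor $(-1)^{k-1}$ in $X_\pm(x)$. The proof in §3 does not depend on these signs.

### 2.2. Global forms and their expansions

For a finite set $J$, let $\Delta_J$ be the affine simplex whose vertices are the total orders $\sigma$ of $J$. Its coordinates $u_\sigma$ satisfy $\sum u_\sigma=1$. The *face $i\prec j$* is spanned by the orders in which $i$ precedes $j$. Let $\Omega_J$ be the dg algebra of polynomial forms on $\Delta_J$. Define

$$\mathcal A_J\subset\mathbb C[z_i,(z_i-z_j)^{-1}]_{i,j\in J,\ i\ne j}\otimes\Omega_J$$

to consist of the forms whose pullback to the face $i\prec j$ has no pole along $z_i=z_j$, for all $i\neq j$. Forgetting a label $r$ gives a linear map $\Delta_J\to\Delta_{J\setminus r}$. Pullback along it makes $\mathcal A_J$ an $\mathcal A_{J\setminus r}$-algebra.

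Fix $r\ne s$ in $J$. For an order $\sigma$ of $J\setminus r$, let $\sigma^+$ and $\sigma^-$ be the orders obtained by inserting $r$ immediately after and immediately before $s$. The *expansion* $\iota_{r\to s}$ substitutes $z_r=z_s+z$, takes the Laurent series in $z$, and pulls back forms by

$$u_{\sigma^+}\mapsto v\,u_\sigma,\qquad u_{\sigma^-}\mapsto(1-v)\,u_\sigma,\qquad u_\tau\mapsto0\ \text{ if $r,s$ are not adjacent in }\tau. \tag{3}$$

We need two elementary properties. Both appear in [AKY], and we include the proofs.

**(E1)** *The expansion is a map of dg $\mathcal A_{J\setminus r}$-algebras $\mathcal A_J\to(\mathcal A_{J\setminus r}\otimes E_v)((z))$. The coefficients of negative powers of $z$ lie in $\mathcal A_{J\setminus r}\otimes E_v^\circ$.*

Linearity follows from $vu_\sigma+(1-v)u_\sigma=u_\sigma$. A pole along $z_i=z_j$ can only come from a denominator $z_{i'}-z_{j'}$, where $i',j'$ become $i,j$ on replacing $r$ by $s$. The map (3) sends the face $i\prec j$, times the interval, into every such face $i'\prec j'$. So these denominators do not occur there. Similarly, $v=0$ and $v=1$ map into the faces $r\prec s$ and $s\prec r$, where there is no pole in $z$.

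**(E2)** *If $r,s,r',s'$ are distinct, then $\iota_{r\to s}$ and $\iota_{r'\to s'}$, taken in separate variables, commute.*

After both substitutions, every denominator other than the two expansion variables has an invertible constant term. So the order of expansion does not matter on functions. If $r$ is adjacent to $s$ in $\tau$, deleting $r$ does not affect whether $r'$ and $s'$ are adjacent, and symmetrically. So both composites kill $u_\tau$ unless both pairs are adjacent in $\tau$. In that case both give the coordinate of the restricted order, times the same two weights.

### 2.3. Coinvariants

Write $\mathcal A_n$ for $\mathcal A_{\{1,\dots,n\}}$, and adjoin a label $w$ with coordinate $z_w=w$. The global Lie algebra, called $\mathfrak a_-$ in [AKY], is

$$\mathfrak G_n=\mathfrak g\otimes\{\omega\in\mathcal A_{\{1,\dots,n,w\}}:\ \omega\to0\text{ as }w\to\infty\}.$$

It acts on $\mathcal A_n\otimes\mathbb M_1\otimes\cdots\otimes\mathbb M_n$. An element $\xi$ acts by the sum over $s$ of $\iota_{w\to s}\xi$ applied to the $s$-th factor. This makes sense by (E1) and smoothness.

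By PBW, this module is the induced module $\mathscr M$ of [AKY, §5.3], since each local Lie algebra there is the direct sum of $\mathcal A_n\otimes L_-$ and its regular part. The *coinvariants* are $\mathscr M/\mathfrak G_n\mathscr M$. We write $[y]$ for the class of $y$. As in [AKY, §§3.4, 7], the class of a Laurent series is taken coefficient by coefficient.

### 2.4. The theorem

Fix $N\ge2$ and smooth dg $L_+$-modules $M_1,\dots,M_{N-2}$. Put

$$M=M_1\otimes\cdots\otimes M_{N-2}\ \subset\ W=\mathbb M_1\otimes\cdots\otimes\mathbb M_{N-2}.$$

Let $F_N$ be the coinvariants of $\mathcal A_N\otimes W\otimes V\otimes V$, and $F_{N-1}$ those of $\mathcal A_{N-1}\otimes W\otimes V$.

Write $\iota=\iota_{N\to N-1}$, using the variables $x=z_N-z_{N-1}$ and $u$ in place of $z$ and $v$. For $m\in\mathcal A_N\otimes W$, let $\iota m$ be the result of expanding its $\mathcal A_N$-coefficients.

**Theorem 1.**

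**(a)** *There is a unique linear map $\iota:F_N\to\widehat F_{N-1}$ such that*

$$\iota\,[m\otimes|0\rangle\otimes|0\rangle]=[\iota m\otimes|0\rangle]\qquad\text{for all }m\in\mathcal A_N\otimes M .$$

**(b)** *For all $m\in\mathcal A_N\otimes W$ and all homogeneous $A,B\in V$,*

$$\iota\,[m\otimes B\otimes A]=(-1)^{|A||B|}\,[\iota m\otimes Y(A;x)B].$$

**(c)** *Both sides of* (b) *equal $\varepsilon(A)\varepsilon(B)\,[\iota m\otimes|0\rangle]$.*

In [AKY], $F_N$ is presented as a quotient of $\mathcal A_N\otimes M$, and a class is expanded by expanding its coefficients. Part (a) says that this operation is well defined. Part (b), with $m=m_1\otimes\cdots\otimes m_{N-2}$, is their main theorem. The $m_i$ may have coefficients in $\mathcal A_N$. If the coefficients are constant, then $\iota m=m$.

## 3. The proof

**Lemma 2 (isolating a pole).** *Let $1\le s\le n$ and $X\in L_-$. There is $\xi\in\mathfrak G_n$ with $\iota_{w\to s}\xi=X$ and $\iota_{w\to j}\xi=0$ for all $j\neq s$.*

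*Proof.* For an order $\sigma$ of $\{1,\dots,n\}$, let $\sigma^\pm$ be the orders with $w$ inserted immediately after and before $s$. Let $I\subset\Omega_{\{1,\dots,n,w\}}$ be the dg ideal generated by the products $u_{\sigma^+}u_{\sigma^-}$. It has three properties.

(i) *$I$ pulls back to zero on the faces $s\prec w$ and $w\prec s$.* Indeed, $u_{\sigma^-}$ vanishes on the first face and $u_{\sigma^+}$ on the second.

(ii) *$\iota_{w\to j}I=0$ for $j\ne s$.* The label $w$ is adjacent to $j$ in $\sigma^+$ only if $j$ follows $s$ in $\sigma$. It is adjacent to $j$ in $\sigma^-$ only if $j$ precedes $s$. So $\iota_{w\to j}$ kills at least one factor of each generator.

(iii) *$\iota_{w\to s}I$ contains $E_v^\circ$.* The map $\iota_{w\to s}:\Omega_{\{1,\dots,n,w\}}\to\Omega_{\{1,\dots,n\}}\otimes E_v$ is onto, because

$$u_{\sigma^+}+u_{\sigma^-}\mapsto u_\sigma,\qquad \sum_\sigma u_{\sigma^+}\mapsto v.$$

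Hence $\iota_{w\to s}I$ is the dg ideal generated by the elements $q\,u_\sigma^2$, where $q=v(1-v)$. Every monomial of degree $n!+1$ in the $n!$ variables $u_\sigma$ is divisible by some $u_\sigma^2$. So this ideal contains

$$q=q\Big(\sum_\sigma u_\sigma\Big)^{n!+1},\qquad\text{and therefore also}\qquad dv=(1-2v)\,dq+4q\,dv .$$

These two elements generate $E_v^\circ$.

By linearity we may take $X=a\otimes p(v)z^{-k}$. By (iii), choose $\theta\in I$ with $\iota_{w\to s}\theta=p(v)$. Put $\xi=a\otimes\theta\,(w-z_s)^{-k}$. Then $\xi\in\mathfrak G_n$ by (i). Its expansion at $s$ is $X$, and its other expansions vanish by (ii). ∎

*Proof of Theorem 1.*

**Step 1: lowering operators give zero classes.** The element $\xi$ of Lemma 2 acts as $X$ on the $s$-th factor and as zero on the others. So every tensor with a factor in $L_-\mathbb M_s$ has class zero.

By (1), every class in $F_N$ therefore has the form $[m\otimes|0\rangle\otimes|0\rangle]$ with $m\in\mathcal A_N\otimes M$. This gives the uniqueness in (a). For the same reason, in $F_{N-1}$ we have

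$$[m'\otimes C]=\varepsilon(C)\,[m'\otimes|0\rangle]\qquad(m'\in\mathcal A_{N-1}\otimes W,\ C\in V). \tag{4}$$

**Step 2: the left side.** Define $\Psi:\mathcal A_N\otimes W\otimes V\otimes V\to\widehat F_{N-1}$ by

$$\Psi(m\otimes B\otimes A)=\varepsilon(A)\varepsilon(B)\,[\iota m\otimes|0\rangle].$$

We show that $\Psi$ kills $\xi\cdot(m\otimes B\otimes A)$ for every $\xi\in\mathfrak G_N$. Absorbing scalars into $\xi$, we may assume $m\in W$. The actions at the points $N-1$ and $N$ contribute nothing, since $\varepsilon(LV)=0$. Write $\xi_{\rm far}$ for the sum of the actions at $1,\dots,N-2$. It remains to show that $[\iota(\xi_{\rm far}m)\otimes|0\rangle]=0$.

Expand $\xi$ itself with $w$ held fixed, and call the result $\eta=\iota\xi$. Each $(w-z_j)^{-k}$ with $k\geq1$ expands with coefficients vanishing at $w=\infty$. So partial fractions and (E1) give $\eta\in\widehat{\mathfrak G}_{N-1}$. Only finitely many modes act nontrivially on $m$, so (E2) gives $\iota(\xi_{\rm far}m)=\eta_{\rm far}m$. Hence, coefficient by coefficient,

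$$0=[\eta\cdot(m\otimes|0\rangle)]=[\eta_{\rm far}m\otimes|0\rangle].$$

The second equality holds because the action of $\eta$ at $N-1$ puts the last factor in $LV$, and such tensors have class zero by (4).

Thus $\Psi$ descends to $F_N$. This proves (a), and shows that the left side of (b) has the value stated in (c).

**Step 3: the right side.** We claim that

$$\varepsilon\big(Y(A;x)B\big)=\varepsilon(A)\varepsilon(B).$$

This is clear for $A=|0\rangle$. Let $A=X^1\cdots X^\ell|0\rangle$ with $\ell\ge1$ and $X^i\in L_-$. By (2), every term of $Y(A;x)B$ is a scalar times a product of $\ell$ elements of $L$ applied to $B$. So both sides are zero, and the claim follows by linearity.

By (4), the right side of (b) is therefore $(-1)^{|A||B|}\varepsilon(A)\varepsilon(B)[\iota m\otimes|0\rangle]$. The sign can be dropped, because $\varepsilon$ vanishes outside degree zero. This proves (b) and (c). ∎

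**Remarks.**

1. The two sides even have a common representative. Let $\rho:W\to M$ be the projection given by (1). Both sides of (b) are represented by $\varepsilon(A)\varepsilon(B)\,\iota(\rho m)$. This lies in the free module $\mathcal A_{N-1}\{\!\{x\}\!\}\otimes M$ in which [AKY, §7] take representatives. So the equality can also be read in their base-changed coinvariants, which are a quotient of that module.

2. Here is an instance of Lemma 2 that can be checked by hand. For $n=s=2$, take
$$\theta=u_{12w}\,(u_{1w2}+u_{w12}+u_{w21})+u_{w21}\,(u_{12w}+u_{21w}+u_{2w1}).$$
It vanishes on the faces $2\prec w$ and $w\prec2$. By (3), $\iota_{w\to1}\theta=0$ and $\iota_{w\to2}\theta=v(1-v)$.

3. Lemma 2 has no classical analogue, since a rational function with zero expansion at one point is zero. A footnote in [AKY, §5.2] exhibits a product of two simplex coordinates that is killed by all the expansions. Lemma 2 uses products killed by all but one.

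## 4. An identity before taking coinvariants

Define $\mathcal Y(B\otimes A)=(-1)^{|A||B|}Y(A;x)B$, and define a map on $\mathcal A_N\otimes W\otimes V\otimes V$ by

$$\Phi(m\otimes B\otimes A)=\iota m\otimes\mathcal Y(B\otimes A).$$

Let $v_{ij}$ be the sum of the $u_\tau$ over the orders in which $i$ precedes $j$. For $X=a\otimes p(v)z^{-k}\in L_-$, let

$$G_n(X)=a\otimes p(v_{nw})\,(w-z_n)^{-k}.$$

This lies in $\mathfrak G_n$, because $v_{nw}$ equals $1$ on the face $n\prec w$ and $0$ on the face $w\prec n$. These are the lifts used in [AKY].

**Proposition 3.** *For all $X\in L_-$,*

$$\Phi\circ G_N(X)=G_{N-1}(X_+(x))\circ\Phi .$$

*Proof.* By (3), $\iota_{r\to s}$ sends $v_{sr}$ to $v$ and $v_{rs}$ to $1-v$. In every other $v_{ij}$ it replaces the index $r$ by $s$. Hence $\iota\,G_N(X)=G_{N-1}(X_+(x))$. By (E2), the contributions of the points $1,\dots,N-2$ to the two sides agree.

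The same rule shows that $G_N(X)$ acts by $X$ at $N$ and, after applying $\iota$, by $-X_-(x)$ at $N-1$. Also, $G_{N-1}(X_+(x))$ acts by $X_+(x)$ at $N-1$. So it remains to check that

$$\mathcal Y\circ\big(1\otimes X-X_-(x)\otimes1\big)=X_+(x)\circ\mathcal Y .$$

Evaluated on $B\otimes A$, this is the recursion (2) applied to $B$ and multiplied by $(-1)^{|A||B|}$. ∎

This is a one-step form of the classical swapping argument [VY, AKY]. To recover the full argument, note that $G_N(X)(m\otimes B\otimes A)$ equals $\pm\, m\otimes B\otimes XA$ plus terms with last factor $A$. By induction on the number of lowering operators, every tensor $y$ is congruent to some $y'\otimes|0\rangle$ modulo the images of the $G_N(X)$. Proposition 3 then gives

$$\iota y'=\Phi(y'\otimes|0\rangle)\equiv\Phi(y),$$

coefficient by coefficient, modulo the images of the $G_{N-1}(X)$.

This is the collision identity for the representative $y'$, obtained from these relations alone and without Lemma 2. The same induction shows that Proposition 3 and the rule $\Phi(y'\otimes|0\rangle)=\iota y'$ determine $\Phi$. Taking $N=2$, they determine $Y$.
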